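# The Minimum Average Training Length for Hybrid Massive Antenna Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Jing, Huang and Yang computed the average training length of an interleaved scheme that trains one beam per pilot until an outage can be avoided. For the same channel model, we study the minimum average training length over all adaptive schemes with the same outage probability. For single-user (SU) systems, we determine this minimum up to a universal constant factor for all parameter values outside one critical window of the target SNR. Inside the window we determine it up to a factor logarithmic in the number $N_{RF}$ of RF chains, and up to a constant if the pilots are unconstrained. For fixed $N_{RF}$, whenever the length of the earlier scheme is large but sublinear in the antenna number, it can be divided asymptotically by $N_{RF}$ and by no more. For finitely many paths, we find the minimum up to an additive constant for both SU and multiple-user (MU) systems.

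## I. Introduction

A base station (BS) with many antennas and no channel reciprocity must learn its downlink channel from pilots and feedback. Training every beam takes a time proportional to the antenna number $N_t$. If the goal is to support a given rate, much of this time is unnecessary, since training can end once a good enough beamformer is known.

Interleaved training exploits this by collecting feedback after each pilot. It was introduced for full-digital systems with i.i.d. channels in [2], [3]. Zhang, Jing, Huang and Yang [1] developed it for hybrid systems with $L$-path channels. Their main theorem expresses the average training length through nested sums of incomplete gamma functions, and they deduce the value $N_t/(L+1)+\mathcal O(1)$ for fixed $L$. The case $L=cN_t$ with $c<1$ and the MU training length were studied numerically. Later work treated improved codebooks, intelligent surfaces, MU maximum-ratio transmission and correlated channels; see [4] and the account in its introduction. These works analyze particular schemes. To our knowledge, no matching lower bound over all adaptive schemes has been given for the model of [1].

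Several of our tools come from other settings. Testing many candidates at once goes back to Dorfman [5], and counting bounds for tests of limited size appear in [6]. Pilots covering several directions are used for beam training in [7], [8]. Scanning mixed observations before refining them is the idea of [9], and the counter in our second algorithm is a Wald-type sequential test. That $n+1$ generic measurements identify an $n$-sparse vector is known [10]. Dividing a measurement budget among coordinates is familiar from lower bounds in adaptive sensing [11].

Our contributions are the following.

- We give a short formula for the training length of [1], and its limit for $L=cN_t$ (Theorem 1).
- We prove lower bounds for all adaptive schemes (Theorem 2) and give schemes that match them. This yields the order of the minimum (Theorem 3, the main result) and its leading constant in several regimes (Theorem 4).
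- For MU systems with finitely many paths, we find the slope of the scheme of [1] and the optimal slope (Theorem 5).

In particular, for fixed $L$ the best slope on the hardware of [1] is $1/(N_{RF}(L+1))$ rather than $1/(L+1)$. A similar gain is available at high rates even when the channel is not sparse.

*Notation:* We write $N=N_t$ and $K=N_{RF}$. The relation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Logarithms are natural unless a base is shown, and $a^+=\max(a,0)$. The distribution function of a sum of $j$ independent unit exponentials is $Q_j$, with $Q_0=1$.

## II. System Model and Problem Statement

### A. System Model

We use the model of [1]. The beamspace channel $\bar{\mathbf h}\in\mathbb C^N$ is supported on a uniformly random $L$-set $\mathcal I$, and its nonzero entries are independent $\mathcal{CN}(0,1/L)$. Put $\mathbf x=\sqrt L\,\bar{\mathbf h}$, and call $|x_i|^2$ the *energy* of beam $i$.

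In beam coordinates, a hybrid beamformer built from the DFT codebook is a unit vector $\mathbf f$ with at most $K$ nonzero entries. For the target normalized SNR $\alpha>0$, define
$$p=L/N,\qquad \theta=p\alpha,\qquad \lambda=\theta/K .$$
An outage occurs when $|\mathbf f^T\mathbf x|^2\le\theta$. It is avoidable exactly when the $K$ largest energies sum to more than $\theta$.

Let $X_1,X_2,\dots$ be independent unit exponentials, and let $S_j$ be the sum of the $\min(j,K)$ largest of the first $j$. Define
$$J=\min\{j:S_j>\theta\},\qquad F_j=\Pr[J>j],$$
$$m=\mathrm E\min(J,L)=\sum_{j=0}^{L-1}F_j,\qquad M=\mathrm EJ .$$
Thus $m$ is the average number of paths that a sequential search has to see. The outage probability with full training is $P_{\rm out}=F_L$. Note that $LP_{\rm out}\le m$.

### B. The Existing Scheme

The IT-SU scheme of [1] trains beams $1,2,\dots$ one at a time. It stops when the $K$ best trained beams have total energy above $\theta$, or after beam $N$. Let $T_{\rm IT}$ be its average length. Let $T_0$ be its average length if it also stops on finding the $L$th path.

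### C. Problem Statement

Fix a *pilot width* $B$ with $K\le B\le N$. The value $B=K$ describes the hardware of [1], and $B=N$ allows arbitrary pilots.

**Definition 1.** A *scheme* sends $\tau\ge1$ pilots and then chooses a beamformer $\mathbf f$. A pilot is a unit vector $\mathbf a$ with at most $B$ nonzero entries, and it reveals $\mathbf a^T\mathbf x$. The pilots, the decision to stop and $\mathbf f$ may depend on the parameters, earlier observations and private randomness. A scheme is *lossless* if its outage probability is $P_{\rm out}$, that is, if avoidable outages have probability zero. We write $T^\star$ for the infimum of $\mathrm E\tau$ over lossless schemes.

As in [1], estimation and feedback are error-free. The beamformer $\mathbf f$ may use untrained beams.

## III. Interleaved Training for SU Systems and Performance Analysis

### A. Proposed Schemes

Split the beams into $G=\lceil N/b\rceil$ consecutive groups of size $b\le B$; the last group may be shorter. A *random pilot* on a group $g$ has equal magnitudes and independent uniform phases there. After rescaling, it reveals $y=\sum_{i\in g}e^{\mathrm j\phi_i}x_i$. A group is *resolved* once its $r$ observations are explained by a vector with fewer than $r$ nonzero entries.

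**Lemma 1.** Almost surely, a group containing $n$ paths is resolved by exactly its $(n+1)$th random pilot, and the explaining vector is its true channel.

*Proof:* See Appendix D.

**Algorithm 1 (group training).** Resolve the groups in order. Stop when the known paths avoid an outage or all $L$ paths are known.

**Lemma 2.** Algorithm 1 is lossless, and $\mathrm E\tau\le T_0/b+m+pb+1$.

*Proof:* See Appendix D.

When $\lambda$ is large, most paths are too weak to be useful. The second algorithm avoids resolving them.

**Algorithm 2 (group training with screening).** Fix $0<\delta\le1/8$, and put $\zeta=\delta^2\lambda/2$ and $s^*=\lceil L/G\rceil$.

1. Make $s^*$ passes through the groups, visiting each unresolved group once per pass.
2. In a visit, set a counter to $1$ and send random pilots on the group. Add $2$ when $|y|^2>\zeta$, and subtract $1$ otherwise. End the visit when the counter reaches $0$ or the group is resolved. Observations from all visits count toward resolving it.
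3. Stop as soon as the paths in resolved groups avoid an outage.
4. If the passes end without stopping, resolve all remaining groups and use the best beamformer.

Step 4 makes the algorithm lossless.

### B. Average Training Length of the Existing Scheme

**Theorem 1.** For all parameter values,
$$T_0=\frac{N+1}{L+1}\,m,\qquad T_{\rm IT}=T_0+\frac{N-L}{L+1}P_{\rm out},\qquad (1-P_{\rm out})M\le m\le M, \tag{1}$$
and
$$M=\sum_{j=0}^{K-1}Q_j(\theta)-KQ_{K-1}(\theta)+K\Big(\frac K{K+1}\Big)^{K-1}e^{\theta/K}Q_{K-1}\Big(\frac{K+1}K\theta\Big). \tag{2}$$
If $K,\alpha$ are fixed, $N\to\infty$ and $L/N\to c>0$, then $T_{\rm IT}\to M/c$, with $M$ evaluated at $\theta=c\alpha$.

*Proof:* See Appendix A.

### C. Lower Bounds for All Schemes

Define
$$d=\frac{\mathrm ES_L-\theta}{K}=\sum_{i=1}^L\frac1{\max(i,K)}-\lambda,\qquad \varepsilon=|d|+K^{-1/2}.$$
The number $d$ is the margin per RF chain between the mean best energy and the target.

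**Theorem 2.** Let $Z$ be Poisson with mean $\theta$. Then
$$T^\star\ge (T_0-K)/B, \tag{3}$$
$$T^\star\ge (L-1)P_{\rm out}, \tag{4}$$
$$T^\star\ge \mathrm E\min(1+Z,\,L-1), \tag{5}$$
$$T^\star\ge \frac{K}{2\lambda}\big[(1-P_{\rm out})e^{\lambda-1}-1\big]\qquad\text{if }\lambda\ge2, \tag{6}$$
$$T^\star\ge \frac L8\min\Big\{1,\frac{\log(1/(16e\varepsilon))}{\log(2eL/K)}\Big\}\qquad\text{if }L\ge4K,\ d\ge0. \tag{7}$$

*Proof:* See Appendix C.

Bounds (4)–(7) hold for arbitrary pilots, even if the BS is told the path directions.

### D. The Minimum Average Training Length

Put
$$\rho=\frac N{LB},\qquad \omega=\log\Big(e+\frac1\varepsilon\Big),\qquad \Phi(z)=m\big[\rho+\min(1,\omega z)\big]+LP_{\rm out}.$$

**Theorem 3.** For all $N,L,K,B,\alpha$,
$$\Phi\Big(\frac1{1+\lambda}\Big)\lesssim T^\star\lesssim\Phi\Big(\rho+\frac1{1+\lambda}\Big). \tag{8}$$
In particular, whenever $|d|\ge1$,
$$T^\star\asymp \frac{mN}{LB}+\frac m{1+\lambda}+LP_{\rm out}. \tag{9}$$

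*Proof:* See Appendix F.

The three terms of (9) are the costs of covering enough beams, of telling strong paths from weak ones, and of confirming that an outage is unavoidable.

In the critical window $|d|<1$, the two sides of (8) differ by a factor $\lesssim\omega\le\log(e+\sqrt K)$. They agree up to a constant if any one of $K$, $1/|d|$, $\lambda$, $1/\rho$ or $\rho(1+\lambda)$ is bounded. They also agree for $B=N$, because then $m\rho\le1\le T^\star$, and $m\omega\rho\lesssim m\omega/(1+\lambda)$ whenever $d>0$.

Formula (9) is false inside the window. Take $B=N=L=K^2$ and $d=K^{-1/4}$, and let $K\to\infty$. By Lemma 3 in Appendix B, $m\asymp L$ and $P_{\rm out}\le e^{-\sqrt K/4}$, while $\lambda\asymp\omega\asymp\log K$. So (8) gives $T^\star\asymp L$, whereas (9) would give $L/\log K$.

The next theorem gives leading constants.

**Theorem 4.** Consider any sequence of parameter values.

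1. If $LB/N\to0$, then $T^\star=(1+o(1))T_0/B$.
2. If $B$ is bounded, $T_0\to\infty$ and $T_0=o(N)$, then $T^\star=(1+o(1))T_0/B=(1+o(1))T_{\rm IT}/B$.
3. If $\alpha$ is fixed, $L/N\to1$ and $K\to\infty$, then $T^\star$ and $T_{\rm IT}$ both tend to $1+\alpha$.

*Proof:* See Appendix F.

Part 2 needs the hypothesis $T_0=o(N)$: if $L=N$ and $P_{\rm out}\to1$, then (4) forces $(1-o(1))N$ pilots for every $B$. Part 3 shows that the value $1+\alpha$ from [2] is asymptotically optimal.

*1) Finitely many paths.* Fix $L,\alpha$ and $B=K$. Then $m=1+\mathcal O(1/N)$, since $F_j\le F_1\le\theta$ for $j\ge1$. Bound (3) and Lemma 2 give
$$T^\star=\frac{N_t}{N_{RF}(L+1)}+\mathcal O(1).$$

*2) I.i.d. channels.* Let $L=N$, fix $B=K$, and let $\alpha\to\infty$ with $e^{\alpha/K}=o(N)$. Theorems 1 and 4 give
$$T^\star=(1+o(1))\Big(\frac K{K+1}\Big)^{K-1}e^{\alpha/K}.$$

*3) One RF chain.* For $B=K=1$, we have $T_0-1\le T^\star\le T_0$. With unconstrained pilots, $L=N$ and $N$ large in terms of $\alpha$, (9) gives $T^\star\asymp e^\alpha/(1+\alpha)$, compared with $e^\alpha$ for IT-SU.

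## IV. Interleaved Training for MU Transmission

Consider $U\le K$ users with independent channels. Each pilot is observed by all users, and all observations are fed back. As in [1], the BS transmits on $U$ DFT beams with zero-forcing. If $\hat{\mathbf H}$ is the resulting $U\times U$ matrix of effective channels $\sqrt N\bar h_{u,i}$, an outage occurs when $\hat{\mathbf H}$ is singular or $U/\|\hat{\mathbf H}^{-1}\|_F^2\le\bar\alpha$.

The IT-MU scheme of [1] trains beams singly until its beam assignment, exhaustive or max-min, avoids an outage. Let $T^\star_{\rm MU}$ be the least average length of a scheme whose outage probability equals that of full training with exhaustive assignment.

**Theorem 5.** Fix $U\le K\le B$, $L$ and $\bar\alpha$, and put $\sigma=1-\prod_{u=1}^U\frac{uL}{uL+1}$. As $N\to\infty$, with either assignment method,
$$T_{\text{IT-MU}}=\sigma N+\mathcal O(1),\qquad T^\star_{\rm MU}=\frac{\sigma N}{B}+\mathcal O(1).$$

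*Proof:* See Appendix G.

## V. Numerical Results and Discussions

The values below are evaluations of the formulas above.

For $N=110$, $L=3$ and $\alpha=8$, (1) gives $T_{\rm IT}=34.46$ for $K=1$ and $33.80$ for $K=3$. These agree with the values $34.5$ and $33.8$ reported in [1]. For $B=K=3$, however, (3) and Lemma 2 give $10.2\le T^\star\le13.6$. The extra RF chains therefore help greatly once they are used during training.

For $L=cN$, the limit of $T_{\rm IT}$ is $e^{c\alpha}/c$ when $K=1$ and $(4e^{c\alpha/2}-e^{-c\alpha})/(3c)$ when $K=2$. The first is smallest at $c=\min(1,1/\alpha)$, which explains the non-monotonicity in $c$ observed in [1].

For $U=3$, Theorem 5 gives $\sigma=3/4$ when $L=1$ and $\sigma=59/140\approx0.42$ when $L=3$. The slopes read from finite-$N$ simulations in [1] are $0.75$ and $0.38$.

## VI. Conclusions

We characterized the least average training length that preserves the outage probability of full training. Two gaps remain in the SU problem. In the critical window, a factor up to $\omega$ separates our bounds when $1\ll LB/N\ll\lambda$. Outside the regimes of Theorem 4, we generally obtain the order and not the leading constant.

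The universal constants were not optimized and are large. Resolving a group uses exact observations and a search over supports, so estimation error and computational cost need separate study.

## Appendix A: The Proof of Theorem 1

Let $t_1<\dots<t_L$ be the path positions, and put $t_0=0$ and $t_{L+1}=N+1$. The $L+1$ gaps $t_j-t_{j-1}$ are exchangeable, so $\mathrm Et_j=j(N+1)/(L+1)$. The positions are independent of the energies $X_1,\dots,X_L$ listed in this order.

The truncated scheme stops at $t_{\min(J,L)}$. IT-SU differs only when $J>L$, and it then stops at $N$ instead of $t_L$. This gives the first two identities in (1).

Splitting a sample into two blocks gives $F_{i+j}\le F_iF_j$. Hence $0\le M-m\le F_LM$.

For $j\le K$ we have $F_j=Q_j(\theta)$. For $j\ge K$, memorylessness gives $S_j=KY_j+\Gamma$. Here $Y_j$ is the $K$th largest sample, and $\Gamma$ is an independent sum of $K-1$ unit exponentials. For $y\ge0$, the $K$th sample exceeding $y$ has mean index $Ke^y$, so $\sum_{j\ge K}\Pr[Y_j\le y]=K(e^y-1)$. Therefore
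$$\sum_{j\ge K}F_j=K\,\mathrm E\big(e^{(\theta-\Gamma)/K}-1\big)^+ .$$
Integrating against the law of $\Gamma$ gives (2). The limit follows from (1) and $P_{\rm out}\le M/L$. ∎

## Appendix B: Estimates for the Number of Paths

**Lemma 3.**

1. $M\le Ke^\lambda$. If $\lambda\le3$, then $M\lesssim1+\theta$.
2. $\Pr[J=j]\le K/j$.
3. $\operatorname{Var}S_n\le2K$, and $\Pr[S_n\le\mathrm ES_n-Kt]\le e^{-Kt^2/4}$ for $t\ge0$.
4. If $d\le0$, then $P_{\rm out}\ge1/e$.
5. If $\lambda\ge3$ and $d>0$, then $L\ge4K$, $\log(2eL/K)\le\lambda+d+2$, and $m\asymp M\asymp Ke^\lambda\asymp Le^{-d}$.

*Proof:* 1) $J$ is at most the index of the $K$th sample exceeding $\lambda$. This gives $M\le Ke^\lambda$, which is at most $e^3\theta$ when $1\le\lambda\le3$. If $\lambda<1$, then $\lfloor\theta\rfloor+1\le K$ samples exceeding $1$ suffice, so $M\le e(1+\theta)$.

2) If $J=j$, then $X_j$ is among the $K$ largest of the first $j$ samples.

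3) By Rényi's representation [12], $S_n$ has the law of $\sum_{i\le n}w_iX_i$ with $w_i=\min(1,K/i)$. We have $\sum w_i^2\le2K$. Now use $\mathrm Ee^{-s(X_1-1)}\le e^{s^2/2}$ for $s\ge0$ and the Chernoff bound.

4) The same representation shows that $S_L$ has a log-concave density. A random variable with such a density is at most its mean with probability at least $1/e$ [13, Lemma 5.4].

5) The hypotheses force $L>K$. Comparing the harmonic sum with an integral gives
$$1+\log\frac L{2K}\le\lambda+d\le1+\log\frac LK .$$
This yields $L>Ke^{\lambda-1}>4K$, the logarithmic bound, and $Ke^\lambda\asymp Le^{-d}$. Next,
$$S_j\le K(\lambda-1)+\sum_{i\le j}(X_i-\lambda+1)^+,$$
so Markov's inequality gives $1-F_j\le je^{1-\lambda}/K$. Thus $F_j\ge1/2$ for $j\le Ke^{\lambda-1}/2$, and $m\ge Ke^{\lambda-1}/4$. Part 1 completes the proof. ∎

## Appendix C: The Proof of Theorem 2

Fix a lossless scheme with $T=\mathrm E\tau<\infty$.

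**Proof of (3).** List the beams in order of first use by a pilot or by $\mathbf f$, breaking ties by index, and append the unused beams. At most $B\tau+K$ beams are used. Each index in the list is determined by the private randomness and the entries of $\mathbf x$ listed before it. By exchangeability, the reordered vector has the law of $\mathbf x$.

If there is no outage, the $K$ best used beams have total energy above $\theta$. If there is an outage, the used beams almost surely contain all $L$ paths. Otherwise, given the used entries, an unused path would have energy above $\theta$ with probability at least $e^{-\theta}$, and the outage would be avoidable.

In both cases, the truncated IT-SU scheme run on the reordered vector stops within $B\tau+K$ beams. Taking expectations gives (3).

**The posterior.** Let $\mathcal F$ be generated by $\mathcal I$, the private randomness and the training record. Let $\Pi$ be the orthogonal projection of $\mathbb C^{\mathcal I}$ onto the span of the conjugated pilots restricted to $\mathcal I$.

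Each decision depends only on earlier observations and private randomness. By induction on the number of pilots, Gram–Schmidt orthogonalization therefore turns the observations into independent $\mathcal{CN}(0,1)$ coordinates of $\mathbf x_{\mathcal I}$, and
$$\mathbf x_{\mathcal I}\mid\mathcal F\sim\mathcal{CN}(\Pi\mathbf x_{\mathcal I},\ \mathbf I-\Pi).$$
Put $v_i=\Pi_{ii}\in[0,1]$, so that $\sum_iv_i=\operatorname{rank}\Pi\le\tau$.

A centered Gaussian gives a disc the most mass when the disc is centered at the origin [14]. Hence
$$\Pr\big[|x_i|^2>t\mid\mathcal F\big]\ge e^{-t/(1-v_i)},\qquad i\in\mathcal I, \tag{10}$$
where the right side is $0$ if $v_i=1$.

Let $\mathcal A$ be the set of paths in the support of $\mathbf f$. It is $\mathcal F$-measurable, and $|\mathcal A|\le K$. If there is no outage, then $\sum_{i\in\mathcal A}|x_i|^2>\theta$.

**Proof of (4).** Suppose $\tau\le L-2$, and condition also on $\mathbf f^T\mathbf x$. Then $\mathbf x_{\mathcal I}$ is still a nondegenerate Gaussian on an affine space of positive dimension. So some energy exceeds $\theta$ with positive conditional probability. Losslessness now implies that
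$$\text{almost surely, no outage occurs on }\{\tau\le L-2\}. \tag{11}$$
This gives (4).

**Proof of (5).** On $\{\tau\le L-2\}$, (11) forces $\mathbf f^T\mathbf x$ to have conditional variance zero given $\mathcal F$. Thus $\theta<|\mathbf f^T\mathbf x|^2\le\|\Pi\mathbf x_{\mathcal I}\|^2$.

The right side is a sum of at most $\tau$ initial terms of an i.i.d. unit exponential sequence, namely the squared moduli of the Gram–Schmidt coordinates, continued independently after stopping. The number of terms needed to exceed $\theta$ has the law of $1+Z$. This gives (5).

**Proof of (6).** Let $n(t)$ be the number of paths with energy above $t$, and let $n_{\mathcal A}(t)$ count those in $\mathcal A$. For $t\ge1$ and $v\in[0,1]$,
$$e^{-t/(1-v)}\ge e^{-t}(1-2tv).$$
For $v\le1/2$ this follows from $1/(1-v)\le1+2v$, and otherwise the right side is negative. Summing (10) over the paths outside $\mathcal A$ gives
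$$\mathrm E[n(t)-n_{\mathcal A}(t)]\ge e^{-t}(L-K-2tT).$$
Since $\mathrm En(t)=Le^{-t}$, we obtain $\mathrm En_{\mathcal A}(t)\le e^{-t}(K+2tT)$. Integrating over $t\ge\lambda-1$,
$$\mathrm E\sum_{i\in\mathcal A}(|x_i|^2-\lambda+1)^+\le e^{1-\lambda}(K+2\lambda T).$$
When there is no outage, the sum exceeds $\theta-K(\lambda-1)=K$. So the left side is at least $K(1-P_{\rm out})$, which gives (6).

**Proof of (7).** Assume $T<L/8$, and let $\mathcal E=\{\tau\le2T\}$. This event has probability at least $1/2$, and (11) applies on it. Identify $S_L$ with the sum of the $K$ largest energies. On $\mathcal E$,
$$(S_L-\theta)^+\ge S_L-\sum_{i\in\mathcal A}|x_i|^2=\int_0^\infty\big[\min(K,n(t))-n_{\mathcal A}(t)\big]dt. \tag{12}$$
The integrand is nonnegative and equals $n(t)-n_{\mathcal A}(t)-(n(t)-K)^+$.

Let $u=\log(2L/K)$ and $t\in[u,u+1]$. On $\mathcal E$, at least $L/2-K\ge L/4$ paths outside $\mathcal A$ have $v_i\le4T/L\le1/2$. By (10),
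$$\mathrm E[n(t)-n_{\mathcal A}(t);\mathcal E]\ge\frac L8e^{-t-8tT/L}\ge\frac K{16e}e^{-8(u+1)T/L}.$$
The variable $n(t)$ is binomial with mean $\mu\le K/2$. The inequality $(n-K)^+\le(n-\mu)^2/(4(K-\mu))$ therefore gives $\mathrm E(n(t)-K)^+\le1/4$.

By Lemma 3(3), $\mathrm E(S_L-\theta)^+\le Kd+\sqrt{K/2}$. Restricting the integral in (12) to $[u,u+1]$ and taking expectations, we get
$$\frac K{16e}e^{-8(u+1)T/L}\le Kd+\sqrt{K/2}+\frac14\le K\varepsilon .$$
Rearranging gives (7). ∎

## Appendix D: The Proofs of Lemmas 1 and 2

**Lemma 1.** Fix $\mathbf x$, and form the matrix of the phase factors of $r$ pilots. Its columns are independent, and each lies in a given proper affine subspace of $\mathbb C^r$ with probability zero.

Consider a candidate support of size less than $r$. If it misses a path $i$, condition on all columns except the $i$th. The observation vector then almost surely lies outside the span of the candidate columns. If the candidate contains every path, its columns are almost surely independent, so the only explanation is the true channel. A union over the finitely many supports proves the lemma. The conclusion holds simultaneously for all finite subfamilies of a countable family of random pilots. ∎

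**Lemma 2.** Losslessness follows from Lemma 1 and the stopping rule. Put $j=\min(J,L)$. The algorithm resolves $\lceil t_j/b\rceil$ groups, paying one pilot per group and one per path. These groups contain $j$ paths up to $t_j$, and any further paths lie in the next $b-1$ beams.

The gaps are exchangeable and independent of $j$. So the number of further paths is stochastically at most the number of paths in the first $b-1$ beams, whose mean is at most $pb$. Taking expectations gives the bound. ∎

## Appendix E: The Analysis of Algorithm 2

**Lemma 4.** Suppose $\lambda\ge3$, $d>0$ and $pb\le\zeta/144$. Put $\eta=12pb/\zeta+e^{-\zeta/24}$. Then Algorithm 2 satisfies
$$\mathrm E\tau\le\frac{1+2\eta}{1-\delta}\Big[\frac{(N+1)(M+Ke^{\lambda/2})}{(L+1)b}+2\Big]+R,$$
where
$$R\lesssim\frac{G(1+pb)}L+G\omega e^{-d^2/32}+(L+G)\Big(P_{\rm out}+\frac{Ke^{\lambda/2}}L\Big).$$

*Proof:* Extend the passes indefinitely. Call a pair consisting of a group and a pass a *slot*, and number the slots in time order. Give each slot its own infinite sequence of random pilots. Run its counter on this sequence without the test for resolution.

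*Step 1: Strong paths.* Call a path *strong* if its energy exceeds $\lambda/2$. Suppose a group contains a strong path $i$, and fix $\mathbf x$ and all phases but $\phi_i$. The event $|y|^2\le\zeta$ confines $e^{\mathrm j\phi_i}x_i$ to a disc of radius at most $\delta|x_i|$. Its probability is thus at most $\arcsin(\delta)/\pi\le\delta/2$.

It follows that $\delta^{\text{counter}}$ is a supermartingale, since $(\delta/2)\delta^{-1}+\delta^2\le1$. So the counter ever reaches $0$ with probability at most $\delta$. If it never does, the visit resolves the group.

Given $\mathbf x$, these survival events are independent across slots. Thin them to probability exactly $1-\delta$, and use independent coins for groups with no strong path. This produces i.i.d. *marks* on the slots, of probability $1-\delta$ and **independent of $\mathbf x$**. A group with a strong path is resolved by its first marked slot, if the passes continue that far.

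Order the beams by the first mark of their group, breaking ties by index. The reordered vector has the law of $\mathbf x$ and is independent of the marks. Let $X_1,\dots,X_L$ and $t_1,\dots,t_L$ be its path energies and positions. Extend the energies to an infinite i.i.d. sequence, and put $t_j=N+1$ for $j>L$.

Let $J_0$ be the index of the $K$th strong energy, so that $\mathrm EJ_0=Ke^{\lambda/2}$, and put $J'=\max(J,J_0)$. Let $V$ be the first slot at which the marked groups contain $J'$ paths, with $V=\infty$ if $J'>L$. The $K$ best of the first $J'$ paths are strong and have total energy above $\theta$. So if $V\le s^*G$, the algorithm stops by slot $V$.

*Step 2: The cost of visits.* Let $\mathbf x_g$ be the channel on group $g$, and let $n_g$ be its number of paths. Call $g$ *quiet* if $\|\mathbf x_g\|^2\le\zeta/6$.

For a quiet group, Markov's inequality shows that a pilot raises the counter with probability $q\le\|\mathbf x_g\|^2/\zeta\le1/6$. A visit then has expected length at most $1/(1-3q)\le1+6q\le2$. A group that is not quiet receives at most $n_g+1$ pilots in the entire run.

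We may therefore charge $2$ for each visit after the first pass, and $1+c_g$ for the first visit to $g$, where
$$c_g=6\|\mathbf x_g\|^2/\zeta+(n_g+1)\mathbf 1\{g\text{ is not quiet}\}.$$

Let $h=\lfloor N/(2b)\rfloor$ and $g'=\min(g,h+1)$. A first-pass visit to $g$ implies one to $g'$. The latter event depends only on the channels and pilots of the groups before $g'$, which contain at most $N/2$ beams. Given these, any $k$ specified beams of $g$ are all paths with probability at most $(2p)^k$. Conditionally, then,
$$\mathrm E\|\mathbf x_g\|^2\le2pb,\qquad \mathrm E4^{n_g}\le(1+6p)^b\le e^{\zeta/24}.$$
Given also $n_g$, the Chernoff bound shows that $g$ is not quiet with probability at most $2^{n_g}e^{-\zeta/12}$. As $n_g+1\le2^{n_g}$, the conditional mean of $c_g$ is at most $\eta$.

The probabilities of a first-pass visit decrease with $g$, and $G\le2(h+1)$. Hence
$$\sum_{g\le G}\Pr[g'\text{ is visited}]\le2\sum_{g\le G}\Pr[g\text{ is visited}]\le2\,\mathrm E\min(V,G).$$

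Put $\pi_s=\Pr[V>sG]$, which decreases with $s$. Step 4 of the algorithm costs at most $L+G\le2s^*G$ and is reached with probability at most $\pi_{s^*}$. Altogether,
$$\mathrm E\tau\le(1+2\eta)\,\mathrm E\min(V,G)+4G\sum_{s=1}^{s^*}\pi_s. \tag{13}$$

*Step 3: The first pass.* Put $w=\lceil t_{J'}/b\rceil+1$, which is independent of the marks. Marks in the first pass lie on distinct groups, and at most one group is short. So $\min(V,G)$ is at most the index of the $w$th marked slot. This gives
$$\mathrm E\min(V,G)\le\frac{\mathrm Ew}{1-\delta}\le\frac1{1-\delta}\Big[\frac{(N+1)(M+Ke^{\lambda/2})}{(L+1)b}+2\Big]. \tag{14}$$

*Step 4: Later passes.* Let $W_s$ count the paths in groups still unmarked after $s$ passes. Given $\mathbf x$, it has mean $\delta^sL$ and variance at most $\delta^s\sum_gn_g^2$. Also $\mathrm E\sum_gn_g^2\le L(1+pb)$. Since $\delta\le1/8$, Chebyshev's inequality gives
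$$\Pr[W_s>2^{-s}L]\le2^{2-s}(1+pb)/L .$$
Put $\ell_s=L-\lfloor2^{-s}L\rfloor\ge L/2$. Applying Markov's inequality to $J_0$, we obtain
$$\pi_s\le\frac{2^{2-s}(1+pb)}L+\frac{2Ke^{\lambda/2}}L+P_{\rm out}+(F_{\ell_s}-F_L).$$
In view of (13), (14) and $s^*G\le L+G$, it remains to prove
$$\Sigma:=\sum_{s\ge1}(F_{\ell_s}-F_L)\lesssim\omega e^{-d^2/32}. \tag{15}$$

By Lemma 3(2), the $s$th term is at most $2^{1-s}K$. If $Kd^2\le1$, this gives $\Sigma\le3+\log_2K\lesssim\omega$. Then (15) holds because $d\le1$.

Suppose $Kd^2>1$. We have $\mathrm ES_L-\mathrm ES_{\ell_s}\le2^{1-s}K$. So for $2^s\ge4/d$, Lemma 3(3) gives $F_{\ell_s}\le\kappa:=e^{-Kd^2/16}$. Consequently,
$$\Sigma\le\log_2^+(4/d)+\sum_{s\ge1}\min(\kappa,2^{1-s}K)\le\log_2^+(4/d)+\kappa\,(3+\log_2K+Kd^2).$$
Now use $\log K\le Kd^2+2\log^+(1/d)$, $\log^+(4/d)\lesssim\omega$ and $(1+Kd^2)\kappa\lesssim e^{-d^2/32}$. Since $\log^+(4/d)$ vanishes for $d\ge4$, (15) follows. ∎

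## Appendix F: The Proofs of Theorems 3 and 4

**Theorem 3, lower bound.** Since $T^\star\ge1$, bounds (3) and (4) give
$$T^\star\ge\frac{T_0}{2B}\ge\frac{m\rho}4,\qquad T^\star\ge\frac{LP_{\rm out}}2.$$
It remains to show $T^\star\gtrsim m\min(1,\omega/(1+\lambda))$.

If $P_{\rm out}\ge1/e$, then $T^\star\gtrsim L\ge m$.

If $\lambda<3$, note that $\Pr[1+Z>j]=Q_j(\theta)\ge1/2$ for $j\le\theta/2$. Then (5), $T^\star\ge1$ and Lemma 3(1) give $T^\star\gtrsim\min(L,1+\theta)\gtrsim m$.

Otherwise $d>0$ by Lemma 3(4), and Lemma 3(5) applies. Bound (6) gives $T^\star\gtrsim Ke^\lambda/\lambda\gtrsim m/\lambda$. This suffices if $\varepsilon\ge(16e)^{-2}$, since $\omega$ is then bounded. For smaller $\varepsilon$, we have $\log(1/(16e\varepsilon))\gtrsim\omega$ and $\log(2eL/K)\lesssim1+\lambda$, so (7) gives the claim.

**Theorem 3, upper bound.** Use Lemma 2 with $b=\min(B,\lfloor1/p\rfloor)$. Since $T_0\le m/p$ and $1/b\le1/B+2p$,
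$$T^\star\le m(\rho+5). \tag{16}$$
Put $\lambda_0=144\cdot128$. Bound (16) suffices if $\lambda<\lambda_0$, if $\omega(\rho+1/(1+\lambda))\ge1$, or if $d\le0$. In the last case we use $LP_{\rm out}\ge m/e$.

In the remaining case, use Lemma 4 with $\delta=1/8$ and $b=\min(B,\lfloor\zeta/(144p)\rfloor)\ge1$. Put $z=1/(pb)$. Then $z\lesssim\rho+1/\lambda$, $G\le2Lz$ and $\eta\le2$. By Lemma 3(5), the main term is $\lesssim mz+1$. The terms of $R$ satisfy
$$\frac{G(1+pb)}L\le2z+2,\qquad G\omega e^{-d^2/32}\lesssim\omega zLe^{-d}\lesssim\omega mz,$$
$$(L+G)P_{\rm out}\le LP_{\rm out}+2mz,\qquad \frac{L+G}LKe^{\lambda/2}\lesssim\frac{(1+z)m}{\lambda}.$$
Also $1\lesssim m/\lambda$. Thus $T^\star\lesssim\omega m(\rho+1/\lambda)+LP_{\rm out}$, which completes (8). If $|d|\ge1$, then $\omega\asymp1$, and (9) follows. ∎

**Theorem 4.** 1) Here $T_0/B\to\infty$, and $m/(T_0/B)=B(L+1)/(N+1)\to0$. Apply (3) and Lemma 2 with $b=B$.

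2) The hypothesis $T_0=o(N)$ means $m=o(L)$. So $P_{\rm out}\le m/L\to0$, and (1) gives $T_{\rm IT}/T_0\to1$ and $M/m\to1$. The lower bound is (3).

For the upper bound, passing to subsequences and using part 1, we may assume that $p$ is bounded away from $0$. Then $m\to\infty$. As $K$ is bounded, Lemma 3(1) gives $\lambda\to\infty$. By Lemma 3(4) and (5), $d>0$ eventually and $d\to\infty$.

Apply Lemma 4 with $b=B$ and any fixed $\delta$. We have $\eta\to0$, $G\le N=\mathcal O(L)$ and $Ke^{\lambda/2}=o(m)$. Moreover, $P_{\rm out}\le e^{-d^2/4}$ and $Le^{-d^2/32}=o(Le^{-d})=o(m)$. So $R=o(m)=o(T_0)$, and
$$\limsup\frac{BT^\star}{T_0}\le\frac1{1-\delta}.$$
Let $\delta\to0$.

3) Bound (5) gives $\liminf T^\star\ge1+\alpha$. Submultiplicativity gives
$$M\le\frac{\sum_{j<K}Q_j(\theta)}{1-Q_K(\theta)}\le\frac{1+\theta}{1-Q_K(\theta)}\to1+\alpha.$$
Now use (1) and $T^\star\le T_{\rm IT}$. ∎

## Appendix G: The Proof of Theorem 5

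Let $D$ be the first index by which every user has a path. Uniformly in $0\le n\le N$,
$$\Pr[D\le n]=\Big(1-\tbinom{N-n}L\big/\tbinom NL\Big)^U=\big(1-(1-n/N)^L\big)^U+\mathcal O(1/N).$$
Summing over $n$ gives
$$\mathrm ED=N\Big(1-\int_0^1(1-s^L)^Uds\Big)+\mathcal O(1)=\sigma N+\mathcal O(1).$$

Let $\mathcal E$ be the event that no two users share a path direction and every path has $N|\bar h_{u,i}|^2>\bar\alpha$. A union bound gives $\Pr[\mathcal E^c]=\mathcal O(1/N)$.

A set of beams that misses all paths of some user gives a singular $\hat{\mathbf H}$. On $\mathcal E$, a set containing one path of each user gives a diagonal $\hat{\mathbf H}$, up to a permutation, and avoids an outage. Both assignment methods find such a set as soon as one exists. So IT-MU stops at $D$ on $\mathcal E$. Since its length never exceeds $N$, the first claim follows.

For the lower bound, list the beams in order of first use, as in the proof of (3). This preserves the joint law of the channels. When there is no outage, $B\tau+U$ is at least the value of $D$ for the reordered channels. The outage probability is $\mathcal O(1/N)$, so $B\,\mathrm E\tau\ge\sigma N-\mathcal O(1)$.

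For the upper bound, send one random pilot on each successive group of $B$ beams. If some user observes a nonzero value, train the beams of that group singly. Stop when the known beams admit an assignment without outage, or when all groups are exhausted.

Almost surely no path in a probed group is overlooked, so this scheme has the outage probability of full training. It sends at most $ULB$ single-beam pilots, and on $\mathcal E$ it sends $\lceil D/B\rceil$ group pilots. Its average length is therefore $\sigma N/B+\mathcal O(1)$. ∎
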